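# Cut entropies determine the LOCC cost of symmetric multipartite states up to a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A standard price for an entangled state of $t$ parties is the number of GHZ states per copy needed to prepare it by local operations and classical communication (LOCC). The largest entanglement entropy across a bipartition is a lower bound on this price, and teleportation achieves $t-1$ times that bound. We prove that the factor $t-1$ can be replaced by $8\lceil\log_2 t\rceil$ for every pure state whose symmetries act transitively on the parties. This class contains all permutation-invariant states and all translation-invariant states on a ring, in every local dimension. The totally antisymmetric state requires a factor of at least $\frac12\log_2 t$, so the worst-case gap for this class is $\Theta(\log t)$. The proof rests on a splitting theorem that holds for all pure states: many copies of a state can be cut along any bipartition, and later reassembled, at a cost proportional to the entropy of that bipartition alone. For a state without symmetry we obtain the logarithmic bound when its cyclic relabelings are prepared together. Whether it holds for such a state alone remains open.

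## 1 Introduction

Entanglement dilution is one of the basic tasks of quantum information theory. Distant parties hold a stock of some standard entangled state and wish to turn it, by LOCC, into many copies of a target. For two parties and a pure target, the optimal rate is the entanglement entropy (Bennett et al., 1996). For $t\ge3$ parties the usual stock is the GHZ state, and finding optimal rates is a long-standing open problem (Bennett et al., 2000; Streltsov et al., 2020; Vrana, 2022).

Short of a formula, one can ask how well bipartite entropies predict the cost. Let $s$ be the largest entanglement entropy of the target across a cut of the parties into two groups. One GHZ state supplies one ebit across every cut, so at least $s$ GHZ states per copy are needed. Conversely, one party can prepare the target locally and teleport the other $t-1$ shares, at a cost of at most $(t-1)s$. Teleportation is wasteful, because it spends each $t$-party resource state on a single pair of parties. To our knowledge, however, no bound of the form $o(t)\,s$ has been available under LOCC, even for permutation-invariant targets.

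In this paper we determine the order of the worst-case gap for symmetric targets. Whenever the symmetries of a pure state act transitively on the parties, its cost is $O(s\log t)$, and the logarithm cannot be removed. The bound does not depend on the local dimensions, and the protocol succeeds with probability tending to one.

We state the result in Section 2, fix the setup in Section 3, and give the proof in Section 4. Section 5 treats asymmetric and mixed states. We review related work in Section 6 and describe what remains open in Section 7.

**Why existing methods do not suffice.** One might try to write the target as a superposition of a few product states and let a GHZ state select the term. This gives a conversion that succeeds with nonzero probability (Chitambar et al., 2008). When the terms are not locally orthogonal, that probability can be exponentially small in the number of copies. Insisting on a local orthonormal basis restores determinism (Yang and Jeong, 2015), but the rate is then a measurement entropy, for which the general bound is again the sum of the $t$ marginal entropies.

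We do not expand the target in product states at all. Instead we use the fact that a group of parties can permute its copies of a state without communicating. If a GHZ state chooses the permutation, these local operations reach almost all of the entanglement between the group and the other parties, however large the group is.

## 2 Main result

Let $\psi$ be a pure state of $t$ parties. Write $E(\psi)$ for its asymptotic LOCC cost in GHZ states, and put
$$s(\psi)=\max_{X\subseteq[t]}S(X),$$
where $S(X)$ is the von Neumann entropy of the parties in $X$. A permutation of the parties is a *symmetry* of $\psi$ if it preserves $\psi$ up to a change of local bases. Logarithms are to base 2. Precise definitions are in Section 3.

**Theorem 2.1 (Main result).** *Let $\psi$ be a pure state of $t\ge2$ parties with finite local dimensions. Suppose its symmetry group has $q$ orbits on the parties. Then*
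$$s(\psi)\le E(\psi)\le\bigl(q-1+8\lceil\log t\rceil\bigr)\,s(\psi).$$
*In particular, $E(\psi)\le 8\lceil\log t\rceil\,s(\psi)$ if the symmetry group is transitive.*

Transitivity holds for bosonic and fermionic states in first quantization, for translation-invariant states on a ring or torus, and for graph states of vertex-transitive graphs. The next proposition, proved in Appendix B, shows that the logarithm is necessary.

**Proposition 2.2.** *The totally antisymmetric state*
$$\alpha_t=(t!)^{-1/2}\sum_{\sigma\in S_t}\operatorname{sgn}(\sigma)\,|\sigma(1),\dots,\sigma(t)\rangle$$
*has symmetry group $S_t$, and satisfies $s(\alpha_t)\le t$ and $E(\alpha_t)\ge\frac t2\log t$.*

Thus the supremum of $E/s$ over entangled $t$-party states with a transitive symmetry group lies between $\frac12\log t$ and $8\lceil\log t\rceil$.

**Extension: states without symmetry.** The protocol itself needs no symmetry. For any $\psi$, it prepares the $t$ cyclic relabelings of $\psi$ together at an average cost of at most $8\lceil\log t\rceil\,s(\psi)$ each (Corollary 5.1).

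**Extension: mixed states.** A symmetric mixed state has a symmetric purification, so the theorem also bounds its cost (Corollary 5.2).

## 3 Precise setup for Theorem 2.1

### 3.1 Conversions, placements and symmetries

All Hilbert spaces are finite-dimensional. A *GHZ state* is $2^{-1/2}(|0\cdots0\rangle+|1\cdots1\rangle)$, shared by all $t$ parties. A *product unitary* is a tensor product of one unitary for each party.

**Definition 3.1.** For sequences of $t$-party states $\varphi_n$ and $\varphi_n'$, we write $\varphi_n\xrightarrow{c}\varphi_n'$ if there are LOCC channels that map $\varphi_n$, together with $cn+o(n)$ GHZ states, to within trace distance $o(1)$ of $\varphi'_n$. The *GHZ cost* $E(\psi)$ is the infimum of those $c$ for which a product state converts to $\psi^{\otimes n}$ in this sense.

Costs add when conversions are composed, or when a fixed number of them are run side by side. Changing $\varphi_n$ or $\varphi'_n$ by $o(1)$ in trace distance has no effect. The target $\psi$ and the number $t$ are fixed in all asymptotic notation.

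We need to distinguish the tensor factors of $\psi\in H_1\otimes\dots\otimes H_t$, which we call *shares*, from the parties who hold them.

**Definition 3.2.** A *placement* is any map $\pi:[t]\to[t]$. The state $\psi^\pi$ is $\psi$ with share $j$ held by party $\pi(j)$. A permutation $\sigma$ is a *symmetry* of $\psi$ if $\psi^\sigma$ and $\psi$ are related by local unitaries, after enlarging the local spaces if necessary.

The symmetries form a group. If $\pi$ is constant, a single party holds all of $\psi^\pi$, so this state is free. The entropy $S(X)$ always refers to a set $X$ of shares, and it does not depend on the placement.

### 3.2 Elementary operations

We use three standard operations.

**(O1) Teleportation.** One GHZ state yields a Bell pair between any two parties. Hence a system of dimension $D$ can be moved for $\lceil\log D\rceil$ GHZ states. By Schumacher compression, $n$ copies of a set $X$ of shares held by one party can be moved to another party at cost $S(X)$.

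**(O2) Weighted GHZ states.** Let $w$ be a probability distribution on $\mathbb Z_K$, and put $\Gamma_w=\sum_k\sqrt{w_k}\,|k\cdots k\rangle$. This state can be made from $\lceil\log K\rceil$ GHZ states. Padding $w$ with zeros, we may assume that $K$ is a power of two. Party 1 measures with the Kraus operators $\sum_k\sqrt{w_{k+a}}\,|k\rangle\langle k|$, for $a\in\mathbb Z_K$, and everyone shifts by the outcome $a$.

**(O3) Remote control.** Let $U_0,\dots,U_{K-1}$ be product unitaries. Using one copy of $\Gamma_w$, the parties can apply the isometry
$$\xi\longmapsto\sum_k\sqrt{w_k}\,|k\rangle\otimes U_k\xi,$$
with the register $|k\rangle$ held by party 1. Each party applies its factor of $U_k$, controlled on its part of $\Gamma_w$. Parties $2,\dots,t$ then measure their controls in the Fourier basis, and party 1 corrects the resulting phases.

## 4 Proof of Theorem 2.1

The lower bound is the bipartite dilution bound applied to each cut (Bennett et al., 1996, 2000). We prove the upper bound in two steps.

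First we show that $\psi^{\otimes n}$ is interconvertible, at cost $2S(L)$, with a state that is a product across a given cut $L$ of the shares. The two factors do not depend on the placement. Second, we use this to exchange parts between copies of $\psi$ that are placed differently. After $2\lceil\log t\rceil$ rounds of exchanges, copies that were prepared locally become copies of the target.

### 4.1 Three LOCC lemmas

The first lemma converts between any two states with the same group average.

**Lemma 4.1.** *Let $G_n$ be finite groups of product unitaries. Suppose that the pure states $\varphi_n$ and $\varphi_n'$ satisfy*
$$\frac1{|G_n|}\sum_{g\in G_n}g|\varphi_n\rangle\langle\varphi_n|g^*=\frac1{|G_n|}\sum_{g\in G_n}g|\varphi'_n\rangle\langle\varphi'_n|g^*=:\tau_n,$$
*and that $\operatorname{rank}\tau_n\le2^{cn+o(n)}$. Then $\varphi_n\xrightarrow{c}\varphi'_n$.*

*Proof.* Let $d=\operatorname{rank}\tau_n$ and $K=nd$. Draw $g_1,\dots,g_K$ independently and uniformly from $G_n$, and set
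$$\hat\tau=\frac1K\sum_kg_k|\varphi_n\rangle\langle\varphi_n|g_k^*.$$
Then $\mathbb E\|\hat\tau-\tau_n\|_2^2\le1/K$. Both operators are supported on the range of $\tau_n$, so
$$\mathbb E\|\hat\tau-\tau_n\|_1\le\sqrt{d/K}=n^{-1/2}.$$
Fix a choice of the $g_k$ that meets this bound.

By (O2) and (O3), the parties can turn $\varphi_n$ into $K^{-1/2}\sum_k|k\rangle\otimes g_k\varphi_n$ using $\lceil\log K\rceil\le cn+o(n)$ GHZ states. This vector purifies $\hat\tau$, and party 1 holds the purifying register. The vector $|G_n|^{-1/2}\sum_g|g\rangle\otimes g\varphi_n'$ purifies $\tau_n$. By Uhlmann's theorem (Appendix A), party 1 can map the first vector to within $o(1)$ of the second. Party 1 then measures $g$ and announces it, and the parties apply $g^{-1}$. ∎

The second lemma says that gates close to the identity are cheap. The local register in it may be arbitrarily large.

**Lemma 4.2.** *Fix a system $Z$ distributed among the parties. Let $Z_1,\dots,Z_m$ be copies of $Z$, with $m\le n$, and let $A$ be any register of party 1. Let $U_i$ be a unitary on $A\otimes Z_i$ with $\|U_i-1\|\le\delta_n$, where $0<\delta_n\to0$. Then the parties can apply these gates in any prescribed order using $o(n)$ GHZ states. The error is $o(1)$, uniformly over inputs, including inputs entangled with other systems.*

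*Proof.* Write $D=\dim Z$ and $\delta=\delta_n$. Tensor products of local Weyl operators form an orthogonal basis $P_0=1,P_1,\dots,P_{D^2-1}$ of $\operatorname{End}(Z)$ consisting of product unitaries. Expand one gate as
$$U=\sum_kA_k\otimes P_k,\qquad A_k=D^{-1}\operatorname{tr}_Z\bigl[U(1\otimes P_k^*)\bigr].$$
The normalized partial trace is a contraction in operator norm, and $\operatorname{tr}P_k=0$ for $k\ge1$. Hence $\|A_0\|\le1$, and $\|A_k\|\le\delta$ for $k\ge1$.

Put $b=1+(D^2-1)\delta$, $w_0=1/b$, and $w_k=\delta/b$ for $k\ge1$. Using $\Gamma_w$, apply the isometry $V\xi=\sum_k\sqrt{w_k}\,|k\rangle\otimes P_k\xi$. Now consider
$$M=\frac1b\sum_kw_k^{-1/2}\,\langle k|\otimes A_k,$$
which acts only on registers of party 1. It satisfies
$$MM^*=b^{-2}\sum_k\frac{A_kA_k^*}{w_k}\le b^{-2}\bigl(b+(D^2-1)\delta b\bigr)=1,\qquad MV=\frac Ub.$$
Party 1 measures with the Kraus operators $M$ and $M'=(1-M^*M)^{1/2}$.

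With probability $b^{-2}$, whatever the input, the outcome is $M$ and the gate has been applied. Otherwise the applied operator is $M'V$. This is a multiple of an isometry, because $(M'V)^*(M'V)=(1-b^{-2})1$. In that case the parties teleport $Z$ to party 1, who inverts the isometry, applies $U$, and teleports the pieces back. So each gate is implemented exactly. It consumes one copy of $\Gamma_w$ and, with probability $O(\delta)$, a further $O(1)$ GHZ states.

By Markov's inequality, more than $\sqrt\delta\,n$ such repairs occur with probability $O(\sqrt\delta)$. We abort in that event. For the same reason, $\Gamma_w^{\otimes m}$ is within $o(1)$ of its normalized truncation to strings with at most $\sqrt\delta\,n$ nonzero symbols. There are $2^{o(n)}$ such strings, so by (O2) the truncation costs $o(n)$ GHZ states. ∎

The third lemma moves a few collective excitations to party 1. For a unit vector $h\in Z$, let $\operatorname{Sym}^m_{\le\kappa}(Z,h)$ be the subspace of $\operatorname{Sym}^m(Z)$ in which at most $\kappa$ of the factors are orthogonal to $h$.

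**Lemma 4.3.** *Fix $Z$ and $h$, and let $m\le n$ and $1\le\kappa=o(n)$. There are a register $A$ of party 1, an isometry $J:\operatorname{Sym}^m_{\le\kappa}(Z,h)\to A$, and a unitary $W$ on $A\otimes Z^{\otimes m}$ such that*
$$W(|0\rangle_A\otimes v)=Jv\otimes h^{\otimes m}\qquad\text{for all }v\in\operatorname{Sym}^m_{\le\kappa}(Z,h).$$
*Both $W$ and $W^{-1}$ can be applied with $o(n)$ GHZ states and error $o(1)$.*

*Proof.* Extend $h$ to an orthonormal basis $h,z_1,\dots,z_{D-1}$ of $Z$. For $\nu\in\mathbb N^{D-1}$ with $|\nu|\le i$, let $|\nu\rangle_i\in\operatorname{Sym}^i(Z)$ be the normalized symmetric vector with $\nu_a$ factors $z_a$ and $i-|\nu|$ factors $h$. Writing $\mathbf 1_a$ for the $a$th coordinate vector, we have
$$|\nu\rangle_i=\sqrt{1-|\nu|/i}\;|\nu\rangle_{i-1}\otimes h+\sum_a\sqrt{\nu_a/i}\;|\nu-\mathbf 1_a\rangle_{i-1}\otimes z_a.\tag{1}$$
Let $A$ have an orthonormal basis $|\nu\rangle_A$ indexed by the $\nu$ with $|\nu|\le\kappa$. Put $m_0=\min\{m,\lceil\sqrt{\kappa n}\rceil\}=o(n)$.

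First apply a unitary on $A\otimes Z^{\otimes m_0}$ that sends $|0\rangle_A\otimes|\nu\rangle_{m_0}$ to $|\nu\rangle_A\otimes h^{\otimes m_0}$ for all $|\nu|\le\min\{\kappa,m_0\}$. By teleportation, this unitary and its inverse each cost $O(m_0)$ GHZ states. If $m_0=m$, we are done. Otherwise $m_0\ge\sqrt{\kappa n}\ge\kappa$ for large $n$.

For $\nu\ne0$, define vectors in $A\otimes Z$ by
$$x_\nu=|\nu\rangle_A\otimes h,\qquad y_\nu=\sum_a\sqrt{\nu_a/|\nu|}\;|\nu-\mathbf 1_a\rangle_A\otimes z_a.$$
Together with $|0\rangle_A\otimes h$, these vectors are orthonormal. For $m_0<i\le m$, let $U_i$ act on $A\otimes Z_i$ as follows. In each plane $\operatorname{span}(x_\nu,y_\nu)$ it is the rotation that takes
$$\sqrt{1-|\nu|/i}\;x_\nu+\sqrt{|\nu|/i}\;y_\nu\quad\text{to}\quad x_\nu.$$
On the orthogonal complement of these planes it is the identity.

Apply the $U_i$ in increasing order of $i$. By (1) and induction, the operations up to and including $U_i$ send $|0\rangle_A\otimes|\nu\rangle_i$ to $|\nu\rangle_A\otimes h^{\otimes i}$. Moreover,
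$$\|U_i^{\pm1}-1\|\le2\sqrt{\kappa/m_0}\le2(\kappa/n)^{1/4}\longrightarrow0.$$
So Lemma 4.2 applies to these gates and to their inverses. ∎

### 4.2 Splitting a state along a cut

**Proposition 4.4 (Splitting).** *Let $\psi$ be any pure state, and let $[t]=L\sqcup R$ be a partition of its shares. There are pure states $\ell_n$, on copies of the shares in $L$, and $r_n$, on copies of the shares in $R$, such that for every placement $\pi$,*
$$(\psi^\pi)^{\otimes n}\xrightarrow{2S(L)}\ell_n^{\pi|_L}\otimes r_n^{\pi|_R}\qquad\text{and}\qquad\ell_n^{\pi|_L}\otimes r_n^{\pi|_R}\xrightarrow{2S(L)}(\psi^\pi)^{\otimes n}.$$
*The states $\ell_n$ and $r_n$ do not depend on $\pi$.*

*Proof.* Fix $\pi$ and drop it from the notation. Write the Schmidt decomposition as
$$\psi=\sum_{i=1}^d\sqrt{p_i}\,e_i\otimes f_i,\qquad p_1\ge\dots\ge p_d>0,$$
and set $p_{d+1}=0$. We identify both $\operatorname{span}(e_i)$ and $\operatorname{span}(f_i)$ with $\mathbb C^d$.

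Let $G_n=S_n\times S_n$ act by permuting the $n$ copies of the shares in $L$ and, independently, the $n$ copies of the shares in $R$. Every element of $G_n$ is a product unitary, since each party only permutes systems that it holds.

*Truncation.* We use the Schur–Weyl decomposition $(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda Q_\lambda\otimes P_\lambda$ of Appendix A on both sides. The vector $\psi^{\otimes n}$ is invariant under the diagonal copy of $S_n$. It therefore has the form $\sum_\lambda a'_\lambda\otimes\Phi_\lambda$, where $a'_\lambda\in Q_\lambda\otimes Q_\lambda$ and $\Phi_\lambda$ is the invariant unit vector of $P_\lambda\otimes P_\lambda$.

Call $T\in\mathbb N^d$ *typical* if $|T_i-np_i|\le n^{2/3}$ for all $i$. Let $\Lambda$ be the set of typical partitions of $n$. Let $Q_\lambda^{\rm typ}$ be the sum of the weight spaces of $Q_\lambda$ whose weights are typical.

In the state $\psi^{\otimes n}$, the label $\lambda$ is typical with probability tending to one, by (A.1) and Pinsker's inequality. The weight on each side has a multinomial distribution, so it too is typical with probability tending to one. Hence $\psi^{\otimes n}$ is within $o(1)$ of a unit vector
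$$\tilde\psi_n=\sum_{\lambda\in\Lambda}a_\lambda\otimes\Phi_\lambda,\qquad a_\lambda\in Q_\lambda^{\rm typ}\otimes Q_\lambda^{\rm typ}.$$

*Resetting the permutation registers.* Given unit vectors $v_\lambda\in P_\lambda$, to be chosen below, put
$$\chi_n=\sum_{\lambda\in\Lambda}a_\lambda\otimes v_\lambda\otimes v_\lambda.$$
The representations $P_\lambda\otimes P_\lambda$ of $G_n$ are irreducible and pairwise inequivalent. By Schur's lemma, $\tilde\psi_n$ and $\chi_n$ have the same $G_n$-average, namely
$$\bigoplus_{\lambda\in\Lambda}|a_\lambda\rangle\langle a_\lambda|\otimes\frac{1_{P_\lambda\otimes P_\lambda}}{(\dim P_\lambda)^2}.$$
Its rank is at most $\sum_{\lambda\in\Lambda}(\dim P_\lambda)^2\le2^{2nS(L)+o(n)}$. By Lemma 4.1, $\psi^{\otimes n}$ and $\chi_n$ are interconvertible at cost $2S(L)$ in each direction.

*Choosing the vectors $v_\lambda$.* A partition $\lambda$ has $c_k=\lambda_k-\lambda_{k+1}$ columns of height $k$. Define
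$$m_k=\max\bigl\{0,\ \lceil n(p_k-p_{k+1})-2n^{2/3}\rceil\bigr\},\qquad1\le k\le d.$$
Then $m_k\le c_k$ for every $\lambda\in\Lambda$. Since $\sum_kk(p_k-p_{k+1})=1$, the number $n_0=n-\sum_kkm_k$ is nonnegative and is $O(n^{2/3})$.

Divide the $n$ copies, independently of $\lambda$, into $m_k$ blocks of size $k$ for each $k$, together with $n_0$ spare copies. Let $h_k$ be the normalized vector $e_1\wedge\dots\wedge e_k$, and let $Z_k$ be the distributed system consisting of $k$ copies of the shares in $L$.

For $\lambda\in\Lambda$, place $h_k$ in every block of size $k$. Fill the spare copies with $c_k-m_k$ further factors $h_k$ for each $k$. The resulting vector $u_\lambda$ is a highest weight vector of weight $\lambda$. It is therefore the tensor product of a highest weight vector of $Q_\lambda$ with a unit vector of $P_\lambda$. We take the latter as $v_\lambda$.

We claim that, with $\kappa=\lceil2dn^{2/3}\rceil$,
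$$Q_\lambda^{\rm typ}\otimes v_\lambda\ \subseteq\ \bigotimes_{k=1}^d\operatorname{Sym}^{m_k}_{\le\kappa}(Z_k,h_k)\ \otimes\ (\mathbb C^d)^{\otimes n_0}\qquad\text{for all }\lambda\in\Lambda.\tag{2}$$

The space $Q_\lambda\otimes v_\lambda$ is spanned by the vectors $g^{\otimes n}u_\lambda$ with $g\in GL_d$. Each of these is antisymmetric within every column and is invariant under permutations of columns of equal height. This gives the symmetry asserted in (2).

It remains to count excitations. Take a vector of typical weight $T$ in $Q_\lambda\otimes v_\lambda$. Expand it in the basis that assigns to each column a wedge product of distinct basis vectors. Every term has weight $T$. A column of height $k'$ contains at most $\min\{k,k'\}$ indices from $\{1,\dots,k\}$, and the sum of these bounds over all columns is $\lambda_1+\dots+\lambda_k$. A column of height $k$ other than $h_k$ falls short of its bound by at least one. So in each term, the number of such columns is at most
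$$\sum_{i\le k}(\lambda_i-T_i)\le2dn^{2/3}.$$
This proves (2). The same statement holds on the side $R$, with $h'_k$ the normalized vector $f_1\wedge\dots\wedge f_k$.

*Removing the remaining entanglement.* By (2), we can apply Lemma 4.3 to each of the $2d$ families of blocks of $\chi_n$. We also teleport the $n_0$ spare copies to party 1. These operations use $o(n)$ GHZ states and turn $\chi_n$ into $\ell_n\otimes r_n\otimes\zeta_n$, where
$$\ell_n=\bigotimes_kh_k^{\otimes m_k},\qquad r_n=\bigotimes_k(h'_k)^{\otimes m_k},$$
and $\zeta_n$ is a known pure state held entirely by party 1.

For the forward conversion, party 1 discards $\zeta_n$. For the reverse conversion, party 1 prepares $\zeta_n$ and the parties invert these operations, again using $o(n)$ GHZ states. ∎

### 4.3 Recombining differently placed copies

For a probability distribution $\mu$ on placements with rational weights, define
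$$\psi_n[\mu]=\bigotimes_\pi(\psi^\pi)^{\otimes\lfloor n\mu(\pi)\rfloor}.$$
For $X\subseteq[t]$, let $\mu_X$ be the law of the restriction $\pi|_X$ when $\pi\sim\mu$. We say that sets $X_1,\dots,X_k$ *separate* the shares if, for any two distinct shares, some $X_i$ contains exactly one of them.

**Theorem 4.5.** *Let $\psi$ be any pure state, and let $X_1,\dots,X_k$ separate its shares. If $\mu_{\{j\}}=\mu'_{\{j\}}$ for every share $j$, then*
$$\psi_n[\mu]\xrightarrow{c}\psi_n[\mu']\qquad\text{with}\qquad c=8\sum_{i=1}^kS(X_i).$$

*Proof.* First consider two rational distributions $\eta$ and $\eta'$ with $\eta_X=\eta'_X$ and $\eta_{X^c}=\eta'_{X^c}$. We claim that
$$\psi_n[\eta]\xrightarrow{4S(X)}\psi_n[\eta'].\tag{3}$$

Let $N$ be a common denominator of their weights, and put $n'=\lfloor n/N\rfloor$. Represent $\eta$ and $\eta'$ as uniform distributions on lists $\pi_1,\dots,\pi_N$ and $\pi_1',\dots,\pi'_N$, with repetitions allowed. We may ignore $O(1)$ leftover copies, since they can be discarded or prepared by teleportation.

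Apply Proposition 4.4 with $L=X$ to each $(\psi^{\pi_a})^{\otimes n'}$. This produces
$$\bigotimes_{a=1}^N\ell_{n'}^{\pi_a|_X}\ \otimes\ \bigotimes_{a=1}^Nr_{n'}^{\pi_a|_{X^c}}.$$
The two lists have the same multiset of restrictions to $X$, and the same multiset of restrictions to $X^c$. So, up to a local reordering of registers, this is also the state obtained by splitting each $(\psi^{\pi'_a})^{\otimes n'}$. Now apply the reverse conversion of Proposition 4.4. The total number of GHZ states used is $4S(X)Nn'+o(n)$, which proves (3).

Next define $\mu^0=\mu$ and
$$\mu^i=\mu^{i-1}_{X_i}\otimes\mu^{i-1}_{X_i^c},\qquad1\le i\le k.$$
By (3), $\psi_n[\mu^{i-1}]$ and $\psi_n[\mu^i]$ are interconvertible at cost $4S(X_i)$ in each direction. Each step preserves the one-share marginals.

Under $\mu^i$, the restrictions of $\pi$ to the cells of the partition generated by $X_1,\dots,X_i$ are independent. This follows by induction. If the old cells $B$ are independent, then the sets $B\cap X_i$ are independent, and so are the sets $B\setminus X_i$. The step makes these two families independent of each other.

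Because the $X_i$ separate the shares, it follows that $\mu^k=\bigotimes_j\mu_{\{j\}}$. Starting from $\mu'$ leads to the same distribution. We run the $k$ steps forward from $\mu$, and then the $k$ steps backward to $\mu'$. ∎

*Proof of Theorem 2.1.* Let $G$ be the symmetry group of $\psi$, and let $O_1,\dots,O_q$ be its orbits. Take $\mu$ to be uniform on $G$. Then $\psi_n[\mu]$ is locally equivalent to $n-O(1)$ copies of $\psi$. Under $\mu$, each share is placed uniformly on its orbit.

Define $\mu'$ by choosing a uniformly random party $j_i\in O_i$, independently for each $i$, and giving all the shares in $O_i$ to $j_i$. Then $\mu'$ has the same one-share marginals as $\mu$. For each placement in the support of $\mu'$, party $j_1$ can prepare the required copies locally and send out the other orbits by (O1). Hence $\psi_n[\mu']$ can be prepared at cost
$$\sum_{i=2}^qS(O_i)\le(q-1)\,s(\psi).$$

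Finally, for $1\le i\le\lceil\log t\rceil$, let $X_i$ be the set of $j$ such that the $i$th binary digit of $j-1$ is 1. These sets separate the shares. Theorem 4.5 converts $\psi_n[\mu']$ into $\psi_n[\mu]$ at cost at most $8\lceil\log t\rceil\,s(\psi)$. ∎

## 5 Extensions to asymmetric and mixed states

Symmetry entered the proof only to identify the relabeled states $\psi^\sigma$ with $\psi$. Without symmetry, the same protocol prepares the relabelings.

**Corollary 5.1.** *Let $\psi$ be any pure $t$-party state. Let $\Psi=\bigotimes_{a=0}^{t-1}\psi^{\sigma^a}$, where $\sigma$ is the cyclic shift of the parties. Then*
$$E(\Psi)\le8t\lceil\log t\rceil\,s(\psi).$$

*Proof.* Let $\mu$ be uniform on the powers of $\sigma$, and let $\mu'$ be uniform on the constant placements. Both place each share uniformly. The state $\psi_{tn}[\mu']$ is free, and $\psi_{tn}[\mu]=\Psi^{\otimes n}$. Apply Theorem 4.5 with the binary-digit cuts. ∎

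For comparison, teleportation gives the bound $t(t-1)\,s(\psi)$ for this task.

For a mixed state $\rho$ on $H^{\otimes t}$, we define $E(\rho)$ as in Definition 3.1. Regard $\sqrt\rho$ as a unit vector in $(H\otimes\overline H)^{\otimes t}$, with one factor $H\otimes\overline H$ for each party.

**Corollary 5.2.** *If $\rho$ is invariant under a transitive group of permutations of the parties, then*
$$E(\rho)\le8\lceil\log t\rceil\,s(\sqrt\rho).$$

*Proof.* A permutation operator that commutes with $\rho$ also commutes with $\sqrt\rho$, so it is a symmetry of that vector. Prepare $\sqrt\rho$ by Theorem 2.1, and let each party discard its factor $\overline H$. ∎

## 6 Related work

Bennett et al. (2000) set up the asymptotic theory of multipartite pure states, including the bounds given by cut entropies. Galvão and Hardy (2000) studied preparation by teleportation.

The closest earlier work on our question is by Yang and Jeong (2015). They bound the GHZ cost from below by the regularized relative entropy of entanglement, and from above by a regularized discord, defined by minimizing over local bases. Plenio and Vedral (2001) bound the relative entropy of entanglement in terms of subsystems. Streltsov et al. (2020) give general conversion rates through entanglement combing. Vrana (2022) characterizes optimal rates by additive, asymptotically continuous entanglement measures; the characterization does not list these measures explicitly. The converse task of distilling GHZ states is treated by Smolin et al. (2005) and by Vrana and Christandl (2019).

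Several ingredients of our protocol have precedents.

- Schur–Weyl duality underlies universal entanglement concentration, for two parties (Matsumoto and Hayashi, 2007) and for W-class states (Botero and Mejía, 2018).
- Harrow and Leung (2011) use coherently controlled permutations of copies to perform a nonlocal measurement with little communication.
- The sampling step in Lemma 4.1 is the familiar randomization by a small set of unitaries, as in Groisman et al. (2005).
- Cirac et al. (2001) showed that weak nonlocal gates need little entanglement. Lemma 4.2 combines their idea with a linear combination of unitaries (Childs and Wiebe, 2012).
- The recursion in Lemma 4.3 is the sequential compression of symmetric states (Plesch and Bužek, 2010).

Our contribution is the splitting of Proposition 4.4, the recombination of Theorem 4.5, and the resulting upper bound on the LOCC cost.

For the lower bound we need the largest overlap of $\alpha_t^{\otimes n}$ with a product state. Zhu et al. (2010) analyzed one and two copies. Multiplicativity for arbitrarily many copies, with applications to antisymmetric states, is the subject of the recent preprint arXiv:2612.47141. We claim no novelty for the overlap estimate in Appendix B, and we prove it there to keep the paper self-contained.

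## 7 Discussion

For pure states with a transitive symmetry group, bipartite entropies determine the LOCC cost up to a factor whose worst-case order is exactly $\log t$. The protocol uses only $\lceil\log t\rceil$ cuts, so it can do better when those particular cuts have small entropy.

We have not settled the corresponding question for a single state with no symmetry. When $q$ is close to $t$, Theorem 2.1 does not improve on teleportation. The obstacle is that exchanges preserve the number of copies of each share held by each party. Starting from locally prepared copies, they produce relabelings of the target alongside the target itself.

Corollary 5.1 does restrict how a counterexample could be certified. Suppose that $f\le E$ is additive under tensor products and invariant under relabeling the parties. Then every pure state satisfies
$$f(\psi)=f(\Psi)/t\le8\lceil\log t\rceil\,s(\psi).$$
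So an additive measure that certifies a superlogarithmic gap would have to treat the parties asymmetrically.

## Appendix A. Background

**Schur–Weyl duality** (Fulton and Harris, 1991). As a representation of $GL_d\times S_n$,
$$(\mathbb C^d)^{\otimes n}=\bigoplus_\lambda Q_\lambda\otimes P_\lambda.$$
The sum runs over partitions of $n$ with at most $d$ parts, of which there are at most $(n+1)^d$. The space $Q_\lambda$ is the irreducible representation of $GL_d$ with highest weight $\lambda$. The spaces $P_\lambda$ are pairwise inequivalent, self-dual irreducible representations of $S_n$. They satisfy $\dim P_\lambda\le2^{nH(\lambda/n)}$, where $H$ is the Shannon entropy.

**Spectrum estimation** (Keyl and Werner, 2001; Christandl and Mitchison, 2006). Let $\rho$ be a state on $\mathbb C^d$ with decreasing spectrum $p$, and let $\Pi_\lambda$ project onto $Q_\lambda\otimes P_\lambda$. Then
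$$\operatorname{tr}(\Pi_\lambda\rho^{\otimes n})\le(n+1)^{d(d-1)/2}\,2^{-nD(\lambda/n\,\|\,p)},\tag{A.1}$$
where $D$ is the relative entropy.

**Uhlmann's theorem** (Uhlmann, 1976). Suppose that $\|\tau-\tau'\|_1\le\epsilon$. Then any purification of $\tau$ can be mapped to within norm distance $\sqrt\epsilon$ of any purification of $\tau'$ by an isometry on the purifying system, enlarged if necessary.

**Banach's theorem** (Banach, 1938). If $f$ is a symmetric multilinear form on a finite-dimensional complex Hilbert space, then the maximum of $|f(X_1,\dots,X_t)|$ over unit vectors is attained with $X_1=\dots=X_t$.

## Appendix B. Proof of Proposition 2.2

Permuting the parties changes $\alpha_t$ only by a sign. The reduced state of $k$ parties is maximally mixed on $\bigwedge^k\mathbb C^t$, so $s(\alpha_t)=\log\binom t{\lfloor t/2\rfloor}\le t$. The bound on the cost follows from an overlap estimate.

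**Lemma B.1.** *For all unit vectors $\varphi_1,\dots,\varphi_t\in(\mathbb C^t)^{\otimes n}$,*
$$\bigl|\langle\alpha_t^{\otimes n},\varphi_1\otimes\dots\otimes\varphi_t\rangle\bigr|^2\le(n+1)^{t^3/2}\,t^{-tn/2}.$$

*Proof.* Let $V=\operatorname{End}(\mathbb C^t)$ with the Hilbert–Schmidt inner product, and let $P=|\alpha_t\rangle\langle\alpha_t|$. For $J_1,\dots,J_t\in V^{\otimes n}$, put
$$F(J)=\operatorname{tr}\bigl[P^{\otimes n}(J_1\otimes\dots\otimes J_t)\bigr].$$
Let $\mathcal M$ be the compact set of tuples of unit vectors that maximize $|F|$. The maximum is positive. Taking $J_j=|\varphi_j\rangle\langle\varphi_j|$ shows that it is at least the squared overlap. We first show that some tuple in $\mathcal M$ has all its entries in $\operatorname{Sym}^nV$.

An element of $V^{\otimes n}$ has indices $(x_1,y_1),\dots,(x_n,y_n)$. We arrange it as a square matrix in the following ways.

- The arrangement $R_0$ has row index $(x_c)_c$ and column index $(y_c)_c$.
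- For $a\ne b$, the arrangement $R_{ab}$ has row index $(x_a,y_a,(x_c)_{c\ne a,b})$ and column index $(y_b,x_b,(y_c)_{c\ne a,b})$.

Each arrangement $R$ preserves Hilbert–Schmidt inner products. Applied at every party, it turns $P^{\otimes n}$ into a positive semidefinite matrix $W_R$. For $R_0$ this matrix is $P^{\otimes n}$. For $R_{ab}$ it is $|P\rangle\langle P|\otimes P^{\otimes(n-2)}$, where $|P\rangle$ denotes $P$ regarded as a vector. Thus
$$F(J)=\operatorname{tr}\Bigl[W_R\bigotimes_jR(J_j)\Bigr].$$

Let $\Omega=\int X^{\otimes n}\,d\gamma(X)$, where $\gamma$ is a probability measure with full support on $\{X=X^*:1\le X\le2\}$. Every $R(\Omega)$ is positive definite. Indeed $R_0(\Omega)\ge1$, and
$$R_{ab}(\Omega)\ge\Bigl(\int|X\rangle\langle X|\,d\gamma(X)\Bigr)\otimes1>0,$$
because the support of $\gamma$ spans $V$.

Choose $J\in\mathcal M$ to maximize $\sum_j\operatorname{Re}\langle\Omega,J_j\rangle$. Fix an arrangement $R$, and write $B_j=R(J_j)=U_j|B_j|$ with $U_j$ unitary. The Cauchy–Schwarz inequality gives
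$$|F(J)|^2\le\operatorname{tr}\Bigl[W_R\bigotimes_j|B_j|\Bigr]\ \operatorname{tr}\Bigl[W_R\bigotimes_j|B_j^*|\Bigr].$$
The matrices $|B_j|$ and $|B_j^*|$ have unit Hilbert–Schmidt norm. Hence both tuples $(R^{-1}|B_j|)_j$ and $(R^{-1}|B_j^*|)_j$ lie in $\mathcal M$.

With $\omega=R(\Omega)$, we have the identity
$$\operatorname{tr}\omega|B_j|+\operatorname{tr}\omega|B_j^*|-2\operatorname{Re}\operatorname{tr}\omega B_j=\bigl\||B_j|^{1/2}(1-U_j^*)\,\omega^{1/2}\bigr\|_2^2.$$
By the choice of $J$, the sum of the left sides over $j$ is at most zero. So every right side vanishes. Since $\omega$ is invertible, this gives $B_j^*=|B_j|$, and in particular $R(J_j)$ is Hermitian.

Being Hermitian in both $R_0$ and $R_{ab}$ makes $J_j$ invariant under exchanging copies $a$ and $b$. This holds for all $a\neq b$, so $J_j\in\operatorname{Sym}^nV$.

Let $D_n=\dim\operatorname{Sym}^nV\le(n+1)^{t^2}$. Integrating against the uniform probability measure on the unit sphere of $V$ gives
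$$J_j=\int c_j(X)\,X^{\otimes n}\,dX,\qquad c_j(X)=D_n\langle X^{\otimes n},J_j\rangle,\qquad\int|c_j|\le\Bigl(\int|c_j|^2\Bigr)^{1/2}=\sqrt{D_n}.$$
By multilinearity,
$$|F(J)|\le D_n^{t/2}\max_{\|X_j\|_2=1}\bigl|\langle\alpha_t|X_1\otimes\dots\otimes X_t|\alpha_t\rangle\bigr|^n.$$
The form on the right is symmetric, and it equals $\det X$ when every $X_j$ is $X$. By Banach's theorem and the arithmetic–geometric mean inequality for singular values, its maximum modulus is
$$\max_{\|X\|_2=1}|\det X|=t^{-t/2}.$$
This proves the lemma. ∎

To finish, note that the density matrix of $k$ GHZ states is at most $2^k\sigma$, where $\sigma$ is its dephasing in the computational basis. The state $\sigma$ is fully separable, and LOCC channels preserve full separability. By Lemma B.1, any state $\rho$ prepared from $k$ GHZ states therefore satisfies
$$\langle\alpha_t^{\otimes n}|\rho|\alpha_t^{\otimes n}\rangle\le2^k(n+1)^{t^3/2}\,t^{-tn/2}.$$
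If the left side tends to one, then $k\ge\frac{nt}2\log t-O(\log n)$. Hence $E(\alpha_t)\ge\frac t2\log t$. ∎
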